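\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{{\small \bf CONTINUOUS GRAVASTARS WITH DOMINANT ENERGY:\\ THE SHARP COMPACTNESS BOUND, CAUSAL MODELS AND STABILITY}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine how compact a gravastar with continuous pressures can be when the dominant energy condition holds everywhere. For every static sphere with this property and non-increasing mean density we prove $2M/R\le\mu_*$, where $0.919<\mu_*<0.920$, with no assumption on the sign of the pressures. The constant is optimal, even among smooth gravastars. Gravastars with strictly decreasing density and an equation of state come within $10^{-3}$ of it. An explicit model which also has a subluminal atmosphere reaches $2M/R>0.9$, beyond the Buchdahl limit. Finally, we construct gravastars with $2M/R$ arbitrarily close to $4/5$, made of elastic matter with real and causal wave speeds, and prove that they are linearly stable against radial and axial perturbations.
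\end{abstract}

\section{{\normalsize INTRODUCTION}}

The gravastar of Mazur and Mottola \cite{MM} replaces a black hole by a horizonless body with a de Sitter core. Energy conditions and radial stability have been studied in detail for versions containing thin shells \cite{VW,HI}, but fluid shells are prone to non-radial instabilities \cite{PSP}. Cattoen, Faber and Visser \cite{CFV} showed that a gravastar without shells must be anisotropic. They also showed that the dominant energy condition (DEC) fails wherever $2m/r>4/5$ and the radial pressure is non-negative and rising.

DeBenedictis, Horvat, Iliji\'c, Kloster and Viswanathan \cite{DHIKV} constructed continuous gravastars numerically. Their models have decreasing density, an equation of state and a subluminal atmosphere, and reach $2M/R=0.864$. In the model for which they examine the tangential DEC, it is violated. They also argued for axial stability, which was treated more fully in \cite{CR}. Horvat, Iliji\'c and Marunovi\'c \cite{HIM} later gave numerical models obeying the DEC, whose parameters correspond to $2M/R\approx0.64$--$0.70$, and found a threshold of radial stability near $0.68$. The sound speed of those models is imaginary below the atmosphere, so the usual Sturm--Liouville criterion applies only in the atmosphere.

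The known upper bounds lie well above these examples. Buchdahl's $2M/R\le8/9$ \cite{Buch} does not apply when the tangential pressure exceeds the radial one. For decreasing density, non-negative radial pressure and the DEC, the bound of \cite{GM,Iv} is $0.974$, or $5.211$ for the surface redshift. Karageorgis and Stalker \cite{KS}, improving on \cite{And}, obtained $0.963$ for non-negative pressures. Their value is sharp when no monotonicity is required. Comparison with homogeneous spheres was studied in \cite{BHG}. Martin \cite{Mar} solved the homogeneous sphere with $p_t=\rho$ in hypergeometric functions and found a critical compactness near $0.9196$. From a numerical survey, Alho, Nat\'ario, Pani and Raposo \cite{ANPR} conjectured $M/R\lesssim0.462$ for all causal elastic bodies obeying the energy conditions. The radially stable members of their family have $M/R\lesssim0.389$.

Here we close the gap between examples and bounds. Section 2 gives the optimal bound for non-increasing mean density. It implies $M/R<0.46$, and so proves the conjecture of \cite{ANPR} for such bodies. Section 3 shows that gravastars approach the bound (model 1), and that their interior can at the same time be arbitrarily close to forming a horizon (model 1b). Section 4 adds the sound speed condition of \cite{DHIKV} and reaches $2M/R>0.9$ (model 2). Section 5 supplies a causal matter law and proves stability for $M/R$ arbitrarily close to $0.4$ (model 3). No numerical integration is used.

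\section{{\normalsize FROM ENERGY CONDITIONS TO A COMPACTNESS BOUND}}

We take $G=c=1$, $T^\mu_{\ \nu}=\mathrm{diag}(-\rho,p_r,p_t,p_t)$ and
\[
ds^2=-N^2dt^2+\frac{dr^2}{z^2}+r^2d\Omega^2,\qquad z=\sqrt{1-\mu},\qquad \mu=\frac{2m(r)}{r},
\]
where $m=4\pi\int_0^r\rho\,\tilde r^2d\tilde r$. A dot denotes $r\,d/dr$. Put
\[
(u,y,q)=8\pi r^2(\rho,p_r,p_t),\qquad k=\frac{\mu+y}{2z^2},\qquad K=zk .
\]
The Einstein equations are $\dot N=kN$, $\dot\mu=u-\mu$ and the anisotropic Tolman--Oppenheimer--Volkoff equation
\begin{equation}
p_t=p_r+\tfrac12\dot p_r+\tfrac12k(\rho+p_r). \label{TOV}
\end{equation}
The last of these reads $\dot y=2q-k(u+y)$, or equivalently
\begin{equation}
z\dot K=q+\tfrac12(u-\mu)-K^2. \label{Ric}
\end{equation}

By a \emph{star} we mean a solution on $[0,R]$ with $\mu<1$, $M=m(R)>0$ and $p_r(R)=0$. The functions $\rho\ge0$ and $p_t$ are bounded and piecewise continuous, and $p_r$ is continuous and piecewise $C^1$. A star joins the Schwarzschild exterior without a shell. Its surface redshift is $Z=1/z(R)-1$.

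\subsection{{\small GRAVASTAR AND ENERGY CONDITIONS}}

We follow \cite{CFV,DHIKV}, but make the DEC part of the definition. A \emph{gravastar} is a star for which $\rho>0$, $p_r$ and $p_t$ are smooth functions of $r^2$ on $[0,R]$, and:
\begin{itemize}
\item[(G1)] $\rho+p_r$ and $\rho+p_t$ vanish at the centre, exactly to order $r^2$;
\item[(G2)] $p_r$ has exactly two zeros, $r_0$ and $R$, both simple;
\item[(G3)] $|p_r|<\rho$ and $|p_t|<\rho$ for $0<r\le R$.
\end{itemize}
As in those papers, $\rho$ and $p_t$ need not vanish at $R$. Section 3.2 shows how to make them do so. We consider three further conditions:
\begin{itemize}
\item[(A)] the average density $\bar\rho=3m/4\pi r^3$ is non-increasing, that is, $u\le3\mu$;
\item[(M)] $d\rho/dr<0$ for $r>0$;
\item[(C)] (M) holds and $dp_r/d\rho<1$ for $r>0$.
\end{itemize}
Condition (M) implies (A), and makes both pressures single-valued functions of $\rho$. Condition (C) contains the requirement of \cite{DHIKV} that sound be subluminal in the atmosphere, the region where $p_r$ falls outwards.

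\subsection{{\small THE OPTIMAL BOUND}}

We work in a plane of scale-invariant variables, a method due to Bondi \cite{Bondi} and developed in \cite{KS}. The additional observation is that the DEC and (A) confine $u$ to the interval $[y,3\mu]$, and that each endpoint is optimal in one part of the plane.

\begin{lemma}\label{barrier}
Let a star satisfy {\rm(A)}, $p_r\le\rho$ and $p_t\le w\rho$, with $w>0$ constant. Let $\Gamma(\mu)>0$ be continuous and piecewise $C^1$ on $(0,1)$, with $\Gamma(0+)=0$, and put $a=w+\frac12-z\Gamma'$. Suppose that for each $\mu$ one of the following holds:
\begin{align}
&a\le0\quad\text{and}\quad w\mu-\Gamma^2+2a(z\Gamma-\mu)\le0, \tag{I}\\
&a\ge0\quad\text{and}\quad w\mu-\Gamma^2+2a\mu\le0. \tag{II}
\end{align}
Then $K\le\Gamma(\mu)$ throughout the star.
\end{lemma}

\begin{proof}
The function $K-\Gamma(\mu)$ is locally Lipschitz for $r>0$ and tends to zero at the centre. By (\ref{Ric}), almost everywhere
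\[
z\,(K-\Gamma)^{\textstyle\cdot}\le w\mu-K^2+a(u-\mu).
\]
Where $K>\Gamma$ we have $2(z\Gamma-\mu)\le y-\mu\le u-\mu\le2\mu$. In either case, (I) or (II), the right side is then at most $\Gamma^2-K^2<0$. Hence $K-\Gamma$ cannot become positive.
\end{proof}

We now set $w=1$ and build the best barrier $\Gamma_*$ from two arcs.

The inner arc is the regular solution for the stiff fluid $p_r=p_t=\rho$ (see \cite{RS} for existence near the centre). It obeys
\[
\dot\mu=y-\mu,\qquad \dot y=2y(1-k),\qquad z\,(K+3z)^{\textstyle\cdot}=\mu-K^2,
\]
and starts with $y\simeq3\mu$ and $K^2<\mu$. While $K^2<\mu$ we have $\dot\mu>0$. Indeed, at a first point with $y=\mu$ we would have $\mu<\frac12$, hence $k<1$ and $(y-\mu)^{\textstyle\cdot}>0$, which is impossible. Also $K+3z$ increases, so $3<\sqrt\mu+3z$ and therefore $\mu<9/25$.

If $K^2<\mu$ held for all $r$, these two monotone quantities would make the solution converge to an equilibrium with $0<\mu\le9/25$. The only equilibria are $\mu=y=0$ and $\mu=y=\frac12$. So $K^2=\mu$ is first reached at some $\mu_1\le9/25$, and $\dot\mu>0$ still holds there. The density decreases, so $y\le3\mu$ and $K\le2\mu/z$, which gives $\mu_1\ge1/5$. For $\mu\le\mu_1$ let $\Gamma_*(\mu)$ be the value of $K$ on this arc. Then $a=(K^2-\mu)/(y-\mu)\le0$, and (I) holds with equality.

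For $\mu\ge\mu_1$ we continue with the solution of
\begin{equation}
2\mu z\,\Gamma'=4\mu-\Gamma^2, \label{outer}
\end{equation}
which is (\ref{Ric}) for $u=q=3\mu$. Where $\Gamma=\sqrt\mu$ and $\mu>1/10$, this gives $\Gamma'=3/(2z)>1/(2\sqrt\mu)$. Thus $\Gamma_*^2>\mu$ for $\mu>\mu_1$. Consequently $a=(\Gamma_*^2-\mu)/2\mu\ge0$, and (II) holds with equality.

Since $z\Gamma_*'\le3/2$ on the outer arc, $\Gamma_*$ is bounded as $\mu\to1$. Hence $Y=2z\Gamma_*-\mu$ has a zero $\mu_*\in(\mu_1,1)$. At any such zero, $\Gamma_*^2>\mu$ implies $k>2$, and so $Y'=\frac32(2-k)<0$. The zero is therefore unique and simple.

\begin{theorem}\label{bound}
If a star satisfies {\rm(A)}, $p_r\le\rho$ and $p_t\le\rho$, then $\mu\le\mu_*$ wherever $p_r\ge0$. In particular $2M/R\le\mu_*$. Equality is attained by a star obeying {\rm(A)} and the DEC.
\end{theorem}

\begin{proof}
Lemma \ref{barrier} gives $y\le Y(\mu)$, and $Y<0$ beyond $\mu_*$. For equality, take the stiff fluid out to the radius $r_1$ where $\mu=\mu_1$. Surround it with matter of constant density $\bar\rho(r_1)$ and $p_t=\rho$. This solution follows $\Gamma_*$ until $p_r=0$. In the envelope $p_r$ cannot rise to $\rho$, because (\ref{TOV}) gives $\dot p_r<0$ when $p_r=p_t$.
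\end{proof}

\subsection{{\small THE VALUE OF THE BOUND}}

Consider a homogeneous star with $p_t=w\rho$, where $0<w\le1$ (compare \cite{Mar}). Equation (\ref{Ric}) becomes Legendre's equation $(1-z^2)N_{zz}-2zN_z-(1+3w)N=0$. With $x=(1-z)/2$, its regular solution is
\[
P(x)=\sum_{n\ge0}c_nx^n,\qquad c_0=1,\qquad c_{n+1}=\frac{n^2+n+1+3w}{(n+1)^2}\,c_n .
\]
Then $K=K_0:=\mu P_x/2P$, and
\begin{equation}
\frac{p_r}{\rho}=\frac{Q}{3P},\qquad Q=zP_x-P=3w-\sum_{n\ge1}b_nx^n, \label{hom}
\end{equation}
where $b_n=c_n[\,n+1-(1+3w)/(n+1)]\ge0$. Thus $p_r$ falls from $w\rho$ to a simple zero. Let $\mu_0$ be the surface compactness for $w=1$. We claim that
\begin{equation}
0.919<\mu_0\le\mu_*<0.920 . \label{numbers}
\end{equation}

For $w=1$ we have $P=1+4x+6x^2+\frac{20}3x^3+\frac{20}3x^4+\dots$, with all $c_n\le20/3$. Also $b_1=0$, and to three decimals $b_2,\dots,b_{10}$ are
\[
10,\ 20,\ 28,\ 34.133,\ 38.857,\ 42.558,\ 45.513,\ 47.917,\ 49.904 .
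\]
The sum $S(x)=\sum_{n=2}^{10}b_nx^n$ satisfies
\begin{equation}
S(0.358)<2.993,\qquad S(0.35857)>3.006. \label{sums}
\end{equation}
At $x=0.358$ the remaining terms are less than $7\sum_{n\ge11}(n+1)x^n<0.002$. Hence $Q(0.358)>0$ and $\mu_0>1-0.284^2>0.919$. Theorem \ref{bound} gives $\mu_0\le\mu_*$.

For the last inequality we use the explicit barrier $\Gamma=\mu(8+2z)/5$. It has $a=(17-16z-6z^2)/10$, which is negative for $z\ge0.85$. The expression in (I) equals
\[
-\tfrac4{25}\,\mu\,(1-z)^2(2z^2+16z+31)\le0 .
\]
This curve first meets $\Gamma^2=\mu$ at a point with $0.857<z<0.858$. From there we continue it by (\ref{outer}), so that (II) holds as before. At the joint $\mu<0.266$, $P<1.32$ and $P_x>4.962$, whence
\[
(\Gamma-K_0)P^2<0.266\,(1.9432-1.879)\,(1.32)^2<0.03 .
\]
This inequality persists outwards. Both $\Gamma$ and $K_0$ solve (\ref{outer}), so
\[
2\mu z\,\frac{d}{d\mu}\big[(\Gamma-K_0)P^2\big]=-(\Gamma-K_0)^2P^2\le0 .
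\]
Suppose that $\mu_*\ge0.92$, and apply Lemma \ref{barrier} at the surface of the extremal star. It gives $\mu/2z\le K_0+0.03/P^2$, that is, $-Q\le0.06\,z/(\mu P)$. There $z<0.283$, $x>0.35857$ and $P>3.6$, so $-Q<0.0052$. But (\ref{sums}) gives $-Q>0.006$. This contradiction proves (\ref{numbers}).

\section{{\normalsize MODEL 1: GRAVASTARS AT THE LIMIT}}

Our models are assembled from a few pieces. The following lemma removes the joints.

\begin{lemma}\label{smooth}
Let a star satisfy {\rm(G1)--(G3)} and be smooth except at finitely many interior radii, at which $p_r\ne0$ and {\rm(G3)} holds for both one-sided limits. Suppose that the solution and its stated properties extend slightly beyond $R$. Then there are gravastars with $2M/R$ arbitrarily close to that of the star. They can be chosen to satisfy {\rm(A)} if the star does, {\rm(M)} if $\rho$ is non-increasing, and {\rm(C)} if both $\rho$ and $\rho-p_r$ are non-increasing.
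\end{lemma}

\begin{proof}
Convolve $\rho$ and $p_r$, as functions of $\ln r$, with a narrow non-negative mollifier, and define $p_t$ by (\ref{TOV}). The mean density is convolved with the same kernel, so all the monotonicity properties are preserved. The functions $\mu$, $p_r$ and $k$ converge uniformly. Equation (\ref{TOV}) is affine in $\rho$ and $\dot p_r$ with continuous coefficients. Hence the new $p_t$ differs from the convolution of the old one by a uniformly small amount, and (G3) persists near the joints. Elsewhere, including the centre, the convergence is smooth in $r^2$, and $\rho+p_r$ still vanishes at $r=0$. Thus (G1)--(G3) hold. Subtracting a sufficiently small positive multiple of $r^2$ from $\rho$ preserves them and makes the monotonicity strict.
\end{proof}

\begin{theorem}\label{sharp}
The supremum of $2M/R$ over gravastars satisfying {\rm(A)} is exactly $\mu_*$. Over gravastars satisfying {\rm(M)} it lies in $[\mu_0,\mu_*]\subset(0.919,0.920)$.
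\end{theorem}

\begin{proof}
The upper bounds follow from Theorem \ref{bound}. For the lower bounds we choose $w<1$ close to $1$ and start from an ordinary star. For (M) we use (\ref{hom}). For (A) we use the fluid $p_r=p_t=w\rho$ out to $\mu=\mu_1$, surrounded by matter of constant density $\bar\rho(r_1)$ with $p_t=w\rho$. Both stars have $0\le p_r\le w\rho$. They depend continuously on $w$, and their surfaces are simple zeros of $p_r$. Their compactness therefore tends to $\mu_0$ and $\mu_*$ respectively as $w\to1$.

We now insert a de Sitter centre. Fix $0<\lambda<1-w$ and put
\[
g(r)=-\rho(r)+\lambda\rho(0)\ln(1+r^2/\epsilon^2).
\]
Near the centre $g$ increases and $p_r$ decreases, so for small $\epsilon$ they first meet at a radius of order $\epsilon$. Inside that radius replace $p_r$ by $g$, and recompute $p_t$ from (\ref{TOV}). This changes none of $\rho$, $M$ and $R$.

In the modified region $-\rho\le g\le w\rho(0)$, $k=O(\epsilon^2)$ and $0\le\dot g\le2\lambda\rho(0)+O(\epsilon^2)$. Hence
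\[
p_t\le(w+\lambda)\rho(0)+O(\epsilon^2)<\rho,\qquad
\rho+p_t=(1+\tfrac12k)(\rho+g)+\tfrac12\dot g .
\]
The last expression is positive for $r>0$ and vanishes exactly to order $r^2$. So (G1)--(G3) hold, and Lemma \ref{smooth} completes the proof.
\end{proof}

\subsection{{\small MODEL 1b}}

Theorem \ref{bound} says nothing about radii where $p_r<0$, and no bound below $1$ holds there.

\begin{theorem}\label{horizon}
Any gravastar can be modified into one with $\max\mu$ arbitrarily close to $1$, with an arbitrarily small change in $2M/R$. Each of {\rm(A)}, {\rm(M)} and {\rm(C)} is preserved.
\end{theorem}

\begin{proof}
We use a profile known from regular black holes \cite{Dym}. Put $\sigma=r/\epsilon$ and $\rho_L=A\epsilon^{-2}(1+\sigma^2)^{-2}$, and set $\tilde\rho=\rho+\rho_L$ and $\tilde p_r=p_r-\rho_L$. The compactness increases by
\[
\mu_L=4\pi A\left(\frac{\arctan\sigma}{\sigma}-\frac1{1+\sigma^2}\right).
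\]
Choose $A$ so that $\max\mu_L$ is any given number in $(\max\mu,1)$. Then $\max\tilde\mu$ tends to that number as $\epsilon\to0$. Equation (\ref{TOV}) gives
\[
\tilde\rho-\tilde p_t=\rho-p_t+\frac{2\rho_L}{1+\sigma^2}-E,\qquad
\tilde\rho+\tilde p_t=\rho+p_t+\frac{2\rho_L\sigma^2}{1+\sigma^2}+E,
\]
where $E=\frac12(\tilde k-k)(\rho+p_r)$. We have $|E|\le Cr^2/(1+\sigma)$ with $C$ independent of $\epsilon$.

The first expression is positive because $E=O(\epsilon)$. In the second, $\rho+p_t$ is at least a positive multiple of $r^2$, so it dominates $E$ for $\sigma$ beyond some fixed $\sigma_0$. For $\sigma\le\sigma_0$ the term in $\rho_L$ is at least a multiple of $r^2/\epsilon^4$, and it dominates $E$. The sum $\rho+p_r$ is unchanged and $\rho-p_r$ increases, so (G1) and (G3) hold. On $[0,r_0/2]$ the new radial pressure is negative, and beyond that it is $C^1$-close to the old one, which gives (G2). The monotonicity conditions persist because $\rho_L$ decreases.
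\end{proof}

Closeness to a horizon therefore does not by itself force a violation of the DEC. This is consistent with the inequality of \cite{CFV}, which requires $p_r\ge0$.

\subsection{{\small THE EQUATION OF STATE AND SURFACE REDSHIFT}}

Any gravastar can be given an exactly polytropic outer layer, with any exponent $\gamma>1$. Cut the solution just below $R$, where $p_r=p_1$ is small. Continue with
\[
p_r=\kappa\rho^\gamma,\qquad p_t=w_1\rho,
\]
with $\kappa$ and $w_1$ fixed by continuity. Since $\dot p_r(R)<0$, the quantity $k-2w_1$ is bounded below by a positive constant near the cut. Equation (\ref{TOV}) becomes $\dot p_r=-(k-2w_1)\rho-(k+2)p_r$. The pressure thus reaches zero within an interval of $\ln r$ of order $\int_0^{p_1}dp_r/\rho=O(p_1)$.

In this layer the DEC holds, $\rho$ decreases, and $dp_r/d\rho=\gamma p_r/\rho$ is small. All of $\rho$, $p_r$ and $p_t$ now pass continuously into the vacuum, and $2M/R$ changes only by $O(p_1)$.

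By (\ref{numbers}), the DEC and (A) imply
\[
Z<2.54,
\]
in place of the value $5.211$ of \cite{Iv}. Gravastars satisfying (M) reach $Z>2.51$.

Lemma \ref{barrier} also shows how strongly the DEC must fail at larger redshift. Assume (A), $p_r\le\rho$ and $p_t\le w\rho$, and take $\Gamma=\sqrt{(3w+1)\mu}$. Where $a\ge0$, condition (II) holds because $2a\le2w+1$. Where $a<0$ we have $z\Gamma>\mu$, so (I) holds. At the surface this yields
\[
(1+Z)^2\le12w+5 .
\]
The order of growth is optimal, since the homogeneous sphere with $p_r=0$ \cite{Flo} has $(1+Z)^2=4w+1$, where $w=\max p_t/\rho$.

\section{{\normalsize MODEL 2: A SUBLUMINAL ATMOSPHERE}}

In model 1 the pressure falls at almost constant density, so (C) fails. Imposing (C) lowers the attainable compactness by less than $0.02$.

\begin{theorem}\label{causal}
There are gravastars satisfying {\rm(C)} with $2M/R>0.9$ and $Z>2.16$, whose region of negative pressure has radius $r_0>0.48R$.
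\end{theorem}

\begin{proof}
\emph{Interior.} For $\mu\le0.6031$ take $\rho$ constant and $p_r=\varpi\rho$, where
\[
\varpi=\varpi_1-(1+\varpi_1)(1-\sigma)_+^2,\qquad \sigma=\frac{\mu}{0.4},\qquad
\varpi_1=\frac{0.3923}{1.8093}<0.217,
\]
and $(\cdot)_+$ is the positive part. Equation (\ref{TOV}) gives
\[
\frac{p_t}{\rho}=\varpi_1+(1+\varpi_1)(1-\sigma)_+(3\sigma-1)+\frac{\mu(1+\varpi)(1+3\varpi)}{4(1-\mu)} .
\]
For $\sigma\le1$ this is less than $0.217+0.406+0.335<1$. For $\sigma\ge1$ it is less than $0.217+0.764<1$. Since $k\ge-2/3$ and $\dot p_r\ge0$, we also have $\rho+p_t\ge\frac23(\rho+p_r)$. So (G1) and (G3) hold here, and $\rho-p_r$ is non-increasing.

\emph{Outer layer.} Put $d=0.63-z$, so that $\mu=0.6031+1.26d-d^2$. For $0\le d\le0.32$ prescribe
\[
K=0.79+2.95d-2.9d^2,\qquad \dot\mu=J:=1.2062+1.8d-5.4d^2 .
\]
Here $J>1.2$, and $r$ is found from $\ln r=\int d\mu/J$. We have $u=\mu+J$ and $y=2zK-\mu$, and (\ref{Ric}) gives $q=K^2+\frac12J(K_d-1)$. With all decimals exact,
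\begin{align*}
u&=1.8093+3.06d-6.4d^2,\\
y&=0.3923+0.877d-8.554d^2+5.8d^3,\\
u-y&=1.417+2.183d+2.154d^2-5.8d^3,\\
u-q&=0.009155+0.14198d-0.0355d^2+1.45d^3-8.41d^4 .
\end{align*}
Thus $\rho$ and $p_r$ are continuous at $d=0$. The function $y$ is concave, with $y(0)>0$ and $y(0.314)>0>y(0.316)$. It has a single simple zero, which is the surface. There $0.314<z<0.316$, so $2M/R>0.9001$ and $Z>2.16$.

For the DEC, note that $u-q\ge0.009+0.13d+1.45d^3-8.41d^4$. After division by $d^4$ the right side is decreasing, and it is positive at $d=0.32$. So $q<u$. Also $u-y>0$ and $u-q<0.11<u$, and (G3) follows.

A function $F(d)/r^2$ decreases outwards when $4zF-JF_d>0$. For $F=u$ this follows from $u_d<6z$ and $2u-3J=0.72d+3.4d^2\ge0$. For $F=u-y$, expansion gives
\[
4zF-JF_d\ge(0.937-9.3d+21.7d^2)+d^3(31-71d).
\]
For $d\le0.15$ the quadratic exceeds $0.03$ and the last term is non-negative. For $0.15\le d\le0.32$ the last term exceeds $2d^2$, and $0.937-9.3d+23.7d^2$ has negative discriminant. Hence $\rho$ and $\rho-p_r$ both decrease.

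Finally, $\mu(r_0)>0.23$, and $\ln r$ grows by less than $0.3/1.2$ across the outer layer. Therefore $r_0/R>e^{-1/4}\sqrt{0.23/0.6031}>0.48$. Lemma \ref{smooth} completes the proof.
\end{proof}

\section{{\normalsize MODEL 3: CAUSAL MATTER AND STABILITY}}

An equilibrium relation $p_r(\rho)$ does not determine how anisotropic matter responds to a deformation. Used as a dynamical law, it gives an imaginary sound speed wherever $p_r$ rises and $\rho$ falls. We therefore describe the matter as a relativistic elastic body \cite{CQ}. Write
\[
h_r=\rho+p_r,\qquad h_t=\rho+p_t,\qquad \delta=p_t-p_r .
\]
Label the particles by their equilibrium positions $X^A$. Let $1+e$ be the matrix of $g^{\mu\nu}\partial_\mu X^A\partial_\nu X^B$ in the equilibrium orthonormal frame at $X$, with direction $1$ radial. We take the Lagrangian to be $-\varrho$, with energy density
\begin{align}
\varrho={}&\rho+\tfrac12h_re_{11}+\tfrac12h_t(e_{22}+e_{33}) \nonumber\\
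&+\tfrac12\alpha\sum_{j=2,3}(e_{11}e_{jj}-e_{1j}^2)+\tfrac12\beta\,(e_{22}e_{33}-e_{23}^2). \label{law}
\end{align}
All coefficients are functions of the equilibrium radius of the particle. This is an inhomogeneous, anisotropic variant of the rigid materials of \cite{KS3,Nat}. For diagonal $e$ the pressures are given by
\begin{equation}
\varrho+p_i=2(1+e_{ii})\,\partial\varrho/\partial e_{ii}. \label{press}
\end{equation}
At $e=0$ they reproduce the given equilibrium for any $\alpha$ and $\beta$.

To find the wave speeds, put $X=x-\xi$ in a local inertial frame. Then $e_{ij}=-\partial_i\xi_j-\partial_j\xi_i+\partial_\mu\xi_i\partial^\mu\xi_j$. The quadratic part of (\ref{law}) shows that the squared speeds along a unit vector $n$ are the stationary values, over polarizations $\xi$, of
\[
v^2=1-\frac{\alpha\sum_{j=2,3}(n_1\xi_j-n_j\xi_1)^2+\beta(n_2\xi_3-n_3\xi_2)^2}{h_r\xi_1^2+h_t(\xi_2^2+\xi_3^2)} .
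\]
By symmetry we may take $n_3=0$. The numerator is then at most $\alpha(\xi_1^2+\xi_2^2)+\max(\alpha,\beta)\,\xi_3^2$ when $\alpha,\beta\ge0$. So $0<v^2\le1$ for every direction and polarization, provided that
\begin{equation}
0\le\alpha<\min(h_r,h_t),\qquad 0\le\beta<h_t\qquad(0<r\le R). \label{adm}
\end{equation}
Every gravastar admits such moduli. At the single point $r=0$ the inertia and the moduli vanish together.

\begin{theorem}\label{stable}
There are gravastars satisfying {\rm(C)}, with $2M/R$ arbitrarily close to $4/5$, and moduli satisfying {\rm(\ref{adm})}, for which every radial mode has $\omega^2>0$ and no axial mode grows.
\end{theorem}

The next two subsections prove this.

\subsection{{\small RADIAL STABILITY}}

Radial oscillations of elastic stars are treated in \cite{KSZ}. We derive the form that we need from the Misner--Sharp equations \cite{MS} with anisotropic stress. Let $\Delta$ denote a Lagrangian perturbation with time dependence $e^{i\omega t}$, and put $\Delta r=r\eta$. To first order the equations are $\Delta m=-4\pi r^3p_r\eta$ and
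\begin{equation}
\frac{\omega^2r^2h_r}{N^2z^2}\,\eta=\Delta\big(\dot p_r-2\delta+kh_r\big). \label{motion}
\end{equation}
The first gives $\Delta z=zk\eta$. The radial strain is therefore $\chi=\dot\eta+(1-k)\eta$, and
\[
\Delta k=(y/z^2-k-2k^2)\,\eta+4\pi r^2\Delta p_r/z^2 .
\]
We have $e_{11}=-2\chi$ and $e_{22}=e_{33}=-2\eta$. With $B=2\alpha-h_t$, equations (\ref{law}) and (\ref{press}) give
\[
\Delta\rho=-h_r\chi-2h_t\eta,\qquad \Delta p_r=-h_r\chi-2B\eta,\qquad \Delta p_t=-(B+\delta)\chi-2\beta\eta .
\]
Using also $\Delta\dot p_r=(\Delta p_r)^{\textstyle\cdot}-\dot p_r\dot\eta$ and (\ref{TOV}), we find that the right side of (\ref{motion}) equals
\[
\frac{z}{r^2N^2}\left(\frac{r^2N^2}{z}\,\Delta p_r\right)^{\textstyle\cdot}+2B\chi+U\eta,
\]
where
\[
U=4\beta+h_r\,(y/z^2-4k-k^2)+\delta\,(2-4k).
\]

Now put $\eta=Nf/r$, so that $\chi=N\dot f/r$. Multiply (\ref{motion}) by $r^2N^2\bar f/z$ and integrate over $\ln r$. Regularity at the centre and the free surface condition $\Delta p_r(R)=0$ remove the boundary terms in $\Delta p_r$. One more integration by parts, on the cross term $2B(|f|^2)^{\textstyle\cdot}$, gives
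\begin{equation}
\omega^2\!\int_0^R\frac{r^2Nh_r}{z^3}|f|^2dr=\frac{2rN^3B}{z}|f|^2\Big|_{r=R}+\int_0^R\frac{N^3}{z}\big(h_r|\dot f|^2+V|f|^2\big)dr, \label{energy}
\end{equation}
with
\[
V=U-2\dot B-2\Lambda B,\qquad \Lambda=1+3k+\frac{u-\mu}{2z^2}.
\]
So $\omega^2$ is real and bounded below by a positive constant if $B(R)\ge0$ and $V$ is at least a positive multiple of $r^2$. When $\delta>0$, the condition on $\alpha$ in (\ref{adm}) reads $-h_t\le B<h_r-\delta$.

We first treat a limiting configuration. Take $\rho$ constant, any value $2M/R\in(2/3,4/5)$, and
\[
p_r=-\rho\,(1-\sigma)_+^3,\qquad \sigma=5\mu .
\]
Its outer part is the solution of \cite{Flo}. Choose $\beta=h_t$ and
\[
\frac B\rho=\begin{cases}\frac{79}{128}\,(3\sigma^2-2\sigma^3),&\sigma\le1,\\[3pt]
\frac1{30}\,(2-k)(10-k),&\sigma\ge1.\end{cases}
\]
This is continuous, since $k=1/8$ at $\sigma=1$. In the next two steps we measure $h_r$, $\delta$, $B$, $U$ and $V$ in units of $\rho$.

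\emph{The region $\sigma\ge1$.} Here $k=\mu/(2-2\mu)$ lies in $[1/8,2)$, and
\[
h_r=1,\quad \delta=\tfrac12k,\quad U=4-k-3k^2,\quad \Lambda=1+5k,\quad \dot k=2k(1+2k).
\]
Thus (G3) holds and $0<B<h_r-\delta$. With $s=k-1\in(-1,1)$,
\[
30V=12-4s+38s^2-26s^3\ge8 .
\]

\emph{The region $\sigma\le1$.} Put $\delta_0=3\sigma(1-\sigma)^2$. Then
\[
h_r=1-(1-\sigma)^3\le3\sigma,\qquad \delta=\delta_0+\tfrac12kh_r,\qquad k=\frac{\sigma\,[1-3(1-\sigma)^3]}{10(1-\mu)} .
\]
From $\mu\le1/5$ and $\sigma(1-\sigma)^3\le27/256$ we obtain
\[
-\tfrac18\le k\le\tfrac18\sigma,\qquad y/z^2\ge-0.08,\qquad \Lambda\le\tfrac{13}8 .
\]
If $k<0$ then $\delta_0>\sigma$, so $\delta>0$ for all $r>0$. Also $p_t/\rho\le\frac49+\frac1{16}$, and so (G1) and (G3) hold. Since $h_r-\delta_0=3\sigma^2-2\sigma^3\ge\sigma^2$ and $79/128<5/8$,
\[
h_r-\delta-B\ge\tfrac38\sigma^2-\tfrac3{16}\sigma^2\ge0 .
\]
Finally,
\begin{align*}
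U&=h_r(4-k-3k^2+y/z^2)+\delta_0(6-4k)\ge3.7h_r+5.5\delta_0,\\
2\dot B+2\Lambda B&\le\tfrac58\big[24\sigma^2(1-\sigma)+\tfrac{13}4(3\sigma^2-2\sigma^3)\big].
\end{align*}
Hence $V\ge\sigma(27.6-65.2\sigma+39.2\sigma^2)$, and the quadratic has negative discriminant.

\emph{Passage to a gravastar.} Subtract a small positive multiple of $r^2$ from both $B$ and $\beta$. We still have $B(R)>0$. Each of
\begin{equation}
V,\quad \delta,\quad B+h_t,\quad h_r-\delta-B,\quad \beta,\quad h_t-\beta,\quad \rho\pm p_r,\quad \rho\pm p_t \label{margins}
\end{equation}
is now at least a positive multiple of $r^2$. Keep $B$ and $\beta$ fixed, and replace
\[
\rho\to\rho-3\epsilon R^2r^2,\qquad p_r\to p_r+\epsilon r^2(R^2-r^2).
\]
The quantities (\ref{margins}) change by $O(\epsilon r^2)$, so their lower bounds survive for small $\epsilon>0$. Both $\rho$ and $\rho-p_r$ now have negative derivative, which is (C).

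The region $\sigma\le1$ lies inside $r<R/\sqrt2$, so the new $p_r$ is strictly increasing there. It is positive from the edge of that region up to a simple zero at $R$. This is (G2). The profiles are $C^2$, so mollifying as in Lemma \ref{smooth} makes them smooth and preserves all these inequalities. Equation (\ref{energy}) now proves the radial part of Theorem \ref{stable}, for the whole body including its core.

\subsection{{\small AXIAL STABILITY}}

This part holds for every gravastar with moduli satisfying (\ref{adm}), and so covers models 1, 1b and 2 as well. We use the reduction along the axial Killing vector, as in \cite{KS4}.

By spherical symmetry it is enough to consider axisymmetric perturbations. The axial ones are obtained by replacing $d\phi$ with $d\phi+A_adx^a$ in the metric and setting $X^\phi=\phi+\psi$. Here $A_a$ and $\psi$ depend on $x^a=(t,r,\theta)$. Put $W=r^2\sin^2\theta$, $\mathcal F=dA$ and $D_a=\partial_a\psi-A_a$.

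In an orthonormal frame the only non-zero strains are
\[
e_{13}=\sqrt W D_1,\qquad e_{23}=\sqrt W D_2,\qquad e_{33}=W(D_1^2+D_2^2-D_0^2).
\]
The volume element is unchanged, and the scalar curvature changes by $-\frac14W\mathcal F_{ab}\mathcal F^{ab}$. Inserting these in the action gives a time-independent quadratic Lagrangian. Its conserved energy is
\[
\mathcal E=\int NW\Big[\frac1{32\pi}\sum_{a<b}\mathcal F_{ab}^2+\tfrac12h_tD_0^2+\tfrac12(h_t-\alpha)D_1^2+\tfrac12(h_t-\beta)D_2^2\Big]\,d\mathrm{vol},
\]
where the integral is over a static slice and the matter terms are confined to $r\le R$.

By (\ref{adm}) every term is non-negative. A growing mode of finite energy must have $\mathcal E=0$, since $\mathcal E$ is conserved. Then $\mathcal F=0$ everywhere and $D=0$ in the body, so the mode is a change of the coordinate $\phi$. This completes the proof of Theorem \ref{stable}.

\section{{\normalsize CONCLUDING REMARKS}}

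The dominant energy condition allows continuous gravastars to be considerably more compact than the earlier models. For non-increasing mean density the exact limit is $2M/R=\mu_*$, just below $0.92$, and it is the same for gravastars as for ordinary anisotropic stars. With the sound speed condition of \cite{DHIKV} added, the Buchdahl limit is still exceeded. With a causal elastic law, radial and axial stability hold for bodies well inside their photon sphere, with $M/R$ approaching $0.4$. This is above the value $0.389$ found in \cite{ANPR} for a family of homogeneous, isotropic materials.

Some limits of these results should be stated. Under (M) the supremum is located only within $(0.919,0.920)$, and under (C) only within $(0.900,0.920)$. The de Sitter regions of models 1 and 1b are small, and the atmospheric pressure of model 3 is small. The law (\ref{law}) is tailored to each equilibrium rather than derived from microphysics, and its wave speeds are evaluated at that equilibrium. Radial stability is proved only for model 3, and we do not claim that $4/5$ is optimal. Stability against non-radial polar perturbations and nonlinear stability remain open.

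\begin{thebibliography}{99}
\small
\bibitem{MM} P.~O.~Mazur and E.~Mottola, Proc. Natl. Acad. Sci. {\bf 101} (2004) 9545.
\bibitem{VW} M.~Visser and D.~L.~Wiltshire, Class. Quantum Grav. {\bf 21} (2004) 1135.
\bibitem{HI} D.~Horvat and S.~Iliji\'c, Class. Quantum Grav. {\bf 24} (2007) 5637.
\bibitem{PSP} T.~Pitre, B.~Schneider and E.~Poisson, arXiv:2604.05980.
\bibitem{CFV} C.~Cattoen, T.~Faber and M.~Visser, Class. Quantum Grav. {\bf 22} (2005) 4189.
\bibitem{DHIKV} A.~DeBenedictis, D.~Horvat, S.~Iliji\'c, S.~Kloster and K.~S.~Viswanathan, Class. Quantum Grav. {\bf 23} (2006) 2303, arXiv:gr-qc/0511097.
\bibitem{CR} C.~B.~M.~H.~Chirenti and L.~Rezzolla, Class. Quantum Grav. {\bf 24} (2007) 4191.
\bibitem{HIM} D.~Horvat, S.~Iliji\'c and A.~Marunovi\'c, arXiv:1104.3537.
\bibitem{Buch} H.~A.~Buchdahl, Phys. Rev. {\bf 116} (1959) 1027.
\bibitem{GM} J.~Guven and N.~\'O~Murchadha, Phys. Rev. D {\bf 60} (1999) 084020.
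\bibitem{Iv} B.~V.~Ivanov, Phys. Rev. D {\bf 65} (2002) 104011.
\bibitem{KS} P.~Karageorgis and J.~G.~Stalker, Class. Quantum Grav. {\bf 25} (2008) 195021.
\bibitem{And} H.~Andr\'easson, J. Differential Equations {\bf 245} (2008) 2243.
\bibitem{BHG} D.~E.~Barraco, V.~H.~Hamity and R.~J.~Gleiser, Phys. Rev. D {\bf 67} (2003) 064003.
\bibitem{Mar} D.~Martin, \emph{Much ado about nothing: a treatise on empty and not-so-empty spacetimes}, arXiv:gr-qc/0607022.
\bibitem{ANPR} A.~Alho, J.~Nat\'ario, P.~Pani and G.~Raposo, arXiv:2202.00043.
\bibitem{Bondi} H.~Bondi, Proc. R. Soc. Lond. A {\bf 282} (1964) 303.
\bibitem{RS} A.~D.~Rendall and B.~G.~Schmidt, Class. Quantum Grav. {\bf 8} (1991) 985.
\bibitem{Dym} I.~Dymnikova, Class. Quantum Grav. {\bf 21} (2004) 4417.
\bibitem{Flo} P.~S.~Florides, Proc. R. Soc. Lond. A {\bf 337} (1974) 529; G.~Lema\^itre, Ann. Soc. Sci. Bruxelles A {\bf 53} (1933) 51.
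\bibitem{CQ} B.~Carter and H.~Quintana, Proc. R. Soc. Lond. A {\bf 331} (1972) 57.
\bibitem{KS3} M.~Karlovini and L.~Samuelsson, Class. Quantum Grav. {\bf 21} (2004) 4531.
\bibitem{Nat} J.~Nat\'ario, Class. Quantum Grav. {\bf 37} (2020) 235006.
\bibitem{KSZ} M.~Karlovini, L.~Samuelsson and M.~Zarroug, Class. Quantum Grav. {\bf 21} (2004) 1559.
\bibitem{MS} C.~W.~Misner and D.~H.~Sharp, Phys. Rev. {\bf 136} (1964) B571.
\bibitem{KS4} M.~Karlovini and L.~Samuelsson, Class. Quantum Grav. {\bf 24} (2007) 3171.
\end{thebibliography}

\end{document}
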